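# Anomalous dynamical Casimir effect in an expanding lattice tube

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformal anomaly is predicted to push the vacuum energy of an expanding ring below its Casimir value. Yet a driven system cannot fall below its ground state, so it is unclear whether a material can display this effect. Here we derive it from the unitary dynamics of lattice fermions and phonons, by giving the ring a finite periodic cross section. At any ratio of the expansion speed to the velocity of the excitations, the excess work is a positive bulk term plus a universal finite-size term. For Dirac fermions the latter is exactly the anomalous one, and a magnetic flux switches it off. For a condensate we find further universal terms, which can reverse its sign. We also obtain the sharp threshold, over all drives, for a non-monotonic anomalous pressure.

---

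The Casimir effect turns vacuum fluctuations into a force [1]. On a ring of radius $R$ carrying massless excitations of velocity $c_s$, it takes the form of a universal $1/R$ correction to the ground-state energy [2]. When $R$ depends on time, the excitations live in a curved spacetime and the conformal anomaly modifies this energy [3,4]. Bermond, Grushin and Carpentier named this the anomalous dynamical Casimir effect [5]. With $\hbar=1$, their energy and pressure read

$$
E=-\frac{\mathcal C_w c_s}{24R}\Big(1+\frac{\dot R^2}{c_s^2}\Big),\qquad
p=-\frac{\mathcal C_w c_s}{48\pi R^2}\Big(1+\frac{\dot R^2}{c_s^2}-\frac{2R\ddot R}{c_s^2}\Big), \tag{1}
$$

where $\mathcal C_w=2$ for one Dirac fermion or one phonon branch. They showed that $p$ is non-monotonic for a fast tanh ramp and interpreted this as an instability. They proposed to measure the work done on a condensate ring such as that of Ref. [6].

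Equation (1) rests on a Lorentz-covariant regularization, which a material does not supply. For any Hamiltonian $H(R)$ the energy is at least that of the instantaneous ground state, whereas the $\dot R^2$ term in (1) is negative. In a chain whose hoppings all scale as $1/R$, the state never changes and no such term appears.

Related difficulties are known. The covariant effective action does not give the backreaction in a condensate [7]. With a modified dispersion relation, the trace anomaly can come out with the wrong sign unless an extra term is subtracted [8]. Lattice studies of curved spacetimes have focused on particle production [9], or have subtracted covariant counterterms from the data [10]. Very recently, Malgrey *et al.* found numerically that the anomaly fixes the Casimir energy of *static* modulated lattices [11]. To our knowledge, no microscopic model has been shown to obey the dynamical law (1).

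In this work we prove that a large class of lattice models does obey it. The ring is replaced by a closed tube, and the anomalous energy is the part of the excess work that does not grow with the width of the tube. We assume neither covariance nor local equilibration. The same calculation extends (1) to massive fermions and to condensates. Complete derivations are given in the Supplemental Material (SM).

We consider a lattice with $N$ sites along the ring and $M$ sites around the tube. Its couplings depend on the scale factor $a=R/R_0$. The Hamiltonian describes either two bands of fermions or Bogoliubov phonons:

$$
H_F=\sum_k\psi_k^\dagger(d_1\tau_1+d_2\tau_2)\psi_k,\qquad
H_B=\frac12\sum_{k\ne0}\big(A\,\rho_k\rho_{-k}+B\,\phi_k\phi_{-k}\big). \tag{2}
$$

Here $\tau_i$ are Pauli matrices, and $\phi,\rho$ are the conjugate phase and density fields. The mode frequency is $\omega=|d|$ or $\omega=\sqrt{AB}$. We make four assumptions.

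- The coefficients are real, smooth functions of $k$ and $a$. For bosons they are even in $k$, with $A>0$ and $B\ge0$.
- The frequency vanishes only at finitely many nodes, which do not move with $a$. Measuring $k$ from a node, $d=(\pm v_1k_1,\pm v_2k_2)+O(k^2)$, with $v_i(a)>0$. Bosons have a single node at $k=0$, where $AB=v_1^2k_1^2+v_2^2k_2^2+O(k^4)$.
- Measured from a node, the momenta are $k_1=2\pi n/N$ and $k_2=2\pi(j+\vartheta)/M$ with $j$ an integer. For fermions $n\in\mathbb Z+\frac12$, and a flux threading the tube sets $\vartheta\in[-\frac12,\frac12]$. For bosons $n\in\mathbb Z$ and $\vartheta=0$.
- The scale factor is a fixed smooth function of $t/N$, constant for $t\le0$. The system starts in its ground state.

Since $R\propto N$, the last assumption allows any fixed value of $\dot R/c_s$. The drive need not be adiabatic on the scale of the ring.

Each node has two energy scales: the level spacing $c_s/R$ along the ring and the subband spacing $\Delta$. Denoting by a prime the derivative with respect to the conformal time $\eta=\int_0^t c_s\,dt/R$, we define

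$$
\frac{c_s}{R}=\frac{2\pi v_1}{N},\qquad \Delta=\frac{2\pi v_2}{M},\qquad \mu=\frac{\Delta R}{c_s},\qquad \lambda=\frac{\mu'}{\mu}. \tag{3}
$$

Our main result holds for a long tube, $M\to\infty$ with $(M\ln M)/N\to0$. The energy in excess of the instantaneous ground state, which equals the work in excess of the quasi-static work, is

$$
E(t)-E_0(a)=NM\,b(a)\,\dot a^2+\sum_{\rm nodes}\frac{c_s}{R}\,\mathcal U(t)+o(1/N), \tag{4}
$$

uniformly for bounded $t/N$. The bulk coefficient $b\ge0$ depends on the whole band structure, but not on $N$, $M$ or the flux. The function $\mathcal U$ is universal. For a Dirac node,

$$
\mathcal U=-\frac{\lambda^2}{12}\quad(\vartheta=0),\qquad\qquad \mathcal U=0\quad(\vartheta\ne0\text{ fixed}). \tag{5}
$$

In both cases the ground-state energy has the familiar form [2]

$$
E_0(a)=N e_M(a)-\sum_{\text{nodes with }\vartheta=0}\frac{c_s}{12R}+o(1/N), \tag{6}
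$$

where $e_M$ is the energy per unit lattice length of the infinite tube. The microscopic pressure $p=-\langle\partial H/\partial R\rangle/2\pi$ obeys the corresponding expansion. Each of its terms is $-(2\pi\dot R)^{-1}d/dt$ of a term in the energy.

If $c_s$ and $\Delta$ are constant during the expansion, then $\lambda=\dot R/c_s$. The universal terms in (4)–(6) then reproduce **both** formulas (1), with $\mathcal C_w$ equal to twice the number of nodes with $\vartheta=0$. The variational principle is respected because the positive bulk term is larger by a factor of order $M$.

The mechanism is simple. A subband of mass $m$, in units of $c_s/R$, follows the drive almost adiabatically when $m\gg1$. It stores a kinetic energy [12] equal to $c_s/R$ times

$$
\int dn\,\frac{\lambda^2}{8}\,\frac{n^2m^2}{(n^2+m^2)^{5/2}}=\frac{\lambda^2}{12}. \tag{7}
$$

This does not depend on $m$, but a strictly massless subband stores nothing. The sum over subbands is therefore a Riemann sum with one term missing. The complete sum gives the bulk energy, and the missing term is the anomaly.

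The value (7) is known from adiabatic regularization [4,13]. It is also known that, in zeta regularization, a Kaluza–Klein tower cancels the anomaly of its zero mode [14], and that dimensional reduction does not commute with renormalization [15]. What Eq. (4) adds is that the tower produces the covariant answer in real time, for a lattice with no Lorentz symmetry. It also fixes the conformal factor of the analog metric, which the massless wave equation leaves free: the metric is $ds^2=\Delta^2dt^2-\mu^2d\theta^2$.

As an illustration, take $d=(J_1\sin k_1,J_2\sin k_2)$, which describes two copies of the $\pi$-flux square lattice. Let $N$ and $M$ be even, $J_1\propto1/R$ and $J_2$ constant. Repeating the same drive with half a flux quantum in the tube gaps all four nodes and leaves the bulk term unchanged. Hence

$$
(E-E_0)_{\vartheta=0}-(E-E_0)_{\vartheta=1/2}=-\frac{\dot R^2}{3c_sR}+o(1/N). \tag{8}
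$$

The anomalous energy is thus a difference between measured works, with no adjustable parameter.

We now go beyond conformal invariance. The lowest subband can then be excited, with amplitudes obeying

$$
\alpha_n'=-iw_n\alpha_n+\varsigma\,\sigma_n'\beta_n,\qquad
\beta_n'=iw_n\beta_n+\sigma_n'\alpha_n,\qquad \alpha_n(0)=1,\quad\beta_n(0)=0. \tag{9}
$$

For fermions, a small flux $\vartheta\propto M/N$ gives this subband a finite mass $m=\vartheta\mu$. Equation (4) then holds with

$$
\mathcal U=\sum_{n\in\mathbb Z+1/2}2w_n|\beta_n|^2-\frac{\lambda^2}{12}, \tag{10}
$$

where $\varsigma=-1$, $w_n=\sqrt{n^2+m^2}$ and $\sigma_n'=\lambda nm/2w_n^2$. This is the covariantly renormalized energy of a massive Dirac field, measured from its static value. It interpolates between the two cases of (5).

For phonons, the Luttinger parameter $K\propto v_1/A_{k=0}$ generally changes during the drive. We set $q=K'/2K$ and take $\varsigma=+1$, $w_n=n$ and $\sigma_n'=q$ in (9). Equation (6) is unchanged, and (4) holds with

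$$
\mathcal U=-\frac{\lambda^2}{12}-\frac{q\lambda}{2}
+\frac{q^2}{2}\Big(\ln\frac{\mu}{4\pi}+\gamma_E\Big)
+\sum_{n\ge1}\Big(2n|\beta_n|^2-\frac{q^2}{2n}\Big), \tag{11}
$$

where $\gamma_E$ is Euler's constant. The logarithm reflects the anomaly of a dilaton-coupled scalar [16]. Its scale is set here by the aspect ratio of the tube. Neither the healing length nor the lattice spacing appears.

For a condensate on a toroidal shell of fixed transverse circumference $\ell$, one has $\mu=2\pi R/\ell$, $\lambda=\dot R/c_s$ and $K\propto1/(c_sR)$. The energy in (1) is recovered if $c_s\propto1/R$, since then $q=0$. If instead $c_s$ is held constant, as suggested in Ref. [5], then $q=-\lambda/2$. For a slow drive the sum in (11) is of higher order in the rate, and

$$
\mathcal U\simeq\frac{\dot R^2}{c_s^2}\Big[\frac16+\frac18\Big(\ln\frac{R}{2\ell}+\gamma_E\Big)\Big]. \tag{12}
$$

The effect then has the opposite sign and is logarithmically enhanced.

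Having established (1), we determine which drives make its pressure non-monotonic. Consider any drive from $R_0$ to $R_1\ne R_0$ that lasts a time $T$. Let $D=\int_0^Tc_s\,dt/R$ be the angle that a signal covers meanwhile. The anomalous pressure satisfies the sum rule

$$
\int e^{i\eta}\,R\,dp=0. \tag{13}
$$

It follows that **the pressure is non-monotonic for every drive with $D<\pi$**. The threshold is sharp, since smooth drives with a monotonic pressure exist for every $D>\pi$. In laboratory time, an expansion with $\dot R>0$ and a monotonic pressure obeys

$$
T\ \ge\ \frac{\pi\sqrt{R_0R_1}}{c_s},\qquad\text{with equality for}\quad
R=\frac{R_0+R_1}{2}-\frac{R_1-R_0}{2}\cos\frac{c_st}{\sqrt{R_0R_1}}. \tag{14}
$$

Since $\sqrt R$ obeys an Ermakov equation with squared frequency proportional to $-p$, this optimal drive is the analog of the quarter-period shortcut known for harmonic traps [17]. For the parameters of Ref. [5] ($R_0=10\,\mu$m, $R_1=40\,\mu$m, $c_s=4$ mm/s), the bound is $T\ge15.7$ ms. The criterion found there for a tanh ramp is recovered in the SM.

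In summary, the anomalous dynamical Casimir effect is a universal finite-size correction to the work done on a lattice tube. The gapped subbands act as the covariant regulator that the lattice lacks.

Our results have some limits. They are proved for the quadratic Hamiltonians (2). The sum rule behind the $c$-theorem [18] suggests that the flux dependence (8) survives interactions, but we have not shown this. The transverse direction must be periodic, because edges would add non-universal terms of order $M^0$. Equations (13) and (14) concern the universal part of the pressure, on top of which comes a larger bulk part. Finally, we have not addressed the chiral energy current of Ref. [5].

## References

[1] H. B. G. Casimir, Proc. K. Ned. Akad. Wet. **51**, 793 (1948).

[2] H. W. J. Blöte, J. L. Cardy and M. P. Nightingale, Phys. Rev. Lett. **56**, 742 (1986); I. Affleck, *ibid.* **56**, 746 (1986).

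[3] P. C. W. Davies and S. A. Fulling, Proc. R. Soc. A **354**, 59 (1977).

[4] Y.-C. Xie, S. Butera and B.-L. Hu, arXiv:2308.03129.

[5] B. Bermond, A. G. Grushin and D. Carpentier, arXiv:2402.08610.

[6] S. Eckel *et al.*, Phys. Rev. X **8**, 021021 (2018).

[7] R. Schützhold, M. Uhlmann, Y. Xu and U. R. Fischer, arXiv:cond-mat/0503581.

[8] D. López Nacir and F. D. Mazzitelli, arXiv:0706.2179.

[9] C. Fulgado-Claudio, J. M. Sánchez Velázquez and A. Bermudez, arXiv:2212.01355; S. Kinoshita, K. Murata, D. Yamamoto and R. Yoshii, arXiv:2410.07587.

[10] A. G. M. Lewis and G. Vidal, arXiv:1911.12978.

[11] L. Malgrey, B. Bermond, A. A. Fedorenko, J.-M. Stéphan and D. Carpentier, arXiv:2612.30734.

[12] M. Kolodrubetz, D. Sels, P. Mehta and A. Polkovnikov, arXiv:1602.01062.

[13] L. Parker and S. A. Fulling, Phys. Rev. D **9**, 341 (1974).

[14] M. J. Duff and D. J. Toms, "Kaluza–Klein–Kounterterms", in *Unification of the Fundamental Particle Interactions II* (1983); L. Borsten, M. J. Duff and S. Nagy, arXiv:2105.13268.

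[15] V. Frolov, P. Sutton and A. Zelnikov, arXiv:hep-th/9909086.

[16] V. Mukhanov, A. Wipf and A. Zelnikov, Phys. Lett. B **332**, 283 (1994).

[17] E. Torrontegui *et al.*, arXiv:1111.0035.

[18] J. L. Cardy, Phys. Rev. Lett. **60**, 2709 (1988); Z. Komargodski, JHEP **07** (2012) 069.

---

# SUPPLEMENTAL MATERIAL

## I. Driven modes on the lattice

In this section we reduce the dynamics to a static lattice sum and a contribution from the lowest subband. Constants $C$ may depend on the model, the drive and the range of $s=t/N$, but not on $k$, $N$ or $M$. An overline denotes an average over the Brillouin zone.

### A. From the Hamiltonian to mode equations

For fermions, write $d_1+id_2=\omega e^{2i\sigma}$. The Bloch Hamiltonian is then $\omega\,e^{-i\sigma\tau_3}\tau_1e^{i\sigma\tau_3}$. We write the occupied orbital as $e^{-i\sigma\tau_3}(\alpha^*|-\rangle+i\beta^*|+\rangle)$, where $\tau_1|\pm\rangle=\pm|\pm\rangle$ and $\tau_3|\pm\rangle=|\mp\rangle$.

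For bosons, with $[\phi_k,\rho_{-k}]=i$, set $e^{2\sigma}=\omega/A$ and $b_k=(e^\sigma\phi_k+ie^{-\sigma}\rho_k)/\sqrt2$. Then $H_B=\sum\omega(b_k^\dagger b_k+\frac12)$ and $\dot b_k=-i\omega b_k+\dot\sigma b_{-k}^\dagger$. We write $b_k(t)=\alpha b_k(0)+\beta^*b^\dagger_{-k}(0)$.

In both cases the exact equations of motion are

$$
\dot\alpha=-i\omega\alpha+\varsigma\dot\sigma\beta,\qquad
\dot\beta=i\omega\beta+\dot\sigma\alpha,\qquad |\alpha|^2-\varsigma|\beta|^2=1, \tag{S1}
$$

with $\alpha(0)=1$ and $\beta(0)=0$. Fermions have $(\varsigma,\nu)=(-1,2)$ and bosons have $(\varsigma,\nu)=(1,1)$, where $\nu$ enters the observables below. The contributions of mode $k$ to $E-E_0$ and to the excess force $\langle\partial_aH\rangle-\partial_aE_0$ are

$$
\mathcal E_k=\nu\omega|\beta|^2,\qquad
\mathcal F_k=\nu\big[(\partial_a\omega)|\beta|^2+2\omega(\partial_a\sigma)\,\mathrm{Re}(\alpha\beta^*)\big]. \tag{S2}
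$$

They satisfy $\dot{\mathcal E}_k=\dot a\,\mathcal F_k$.

Let $(r,\varphi)$ be polar coordinates for $k$ around a node. Because the node does not move, $d/r$ (or $AB/r^2$) is smooth and nonzero in $(r,\varphi,a)$ up to $r=0$. Therefore $\omega/r>0$ and $\partial_a\sigma$ are smooth in these variables. In particular, all $a$-derivatives of $\sigma$ and $\ln\omega$ are bounded uniformly in $k$.

### B. Adiabatic estimate

Define

$$
f(k,a)=\frac{\nu(\partial_a\sigma)^2}{4\omega},\qquad b(a)=\overline f. \tag{S3}
$$

We show that, for every allowed $k$,

$$
\big|\mathcal E_k-f\dot a^2\big|+\big|\mathcal F_k-2f\ddot a-(\partial_af)\dot a^2\big|\le\frac{C}{N^3\omega^2}. \tag{S4}
$$

Let $\Omega=N\omega$, $g=\partial_s\sigma$ and $x=\Omega(0)$. The ratio $\Omega/x$ is bounded above and below. Moreover $x$ is bounded away from zero, since allowed momenta are at least $\pi/N$ from a node. The variable $z=\beta/\alpha$ obeys

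$$
\partial_sz=2i\Omega z+g(1-\varsigma z^2). \tag{S5}
$$

Consider $\tilde z=z_1+z_2+z_3$, with

$$
z_1=\frac{ig}{2\Omega},\qquad z_2=\frac{\partial_sz_1}{2i\Omega},\qquad z_3=\frac{\partial_sz_2+\varsigma gz_1^2}{2i\Omega}. \tag{S6}
$$

Each $z_l$ and its derivatives are $O(x^{-l})$, and all vanish at $s=0$. The function $\tilde z$ solves (S5) up to the residual $\mathcal R=\partial_sz_3+\varsigma g(\tilde z^2-z_1^2)=O(x^{-3})$. Thus

$$
\partial_s(z-\tilde z)=\big[2i\Omega-\varsigma g(z+\tilde z)\big](z-\tilde z)-\mathcal R. \tag{S7}
$$

The term $2i\Omega$ only rotates the phase. As long as $|z|\le\frac12$, Gronwall's inequality gives $|z-\tilde z|\le Cx^{-3}$. For $x$ above a fixed $x_0$, this bound keeps $|z|<\frac12$, so it holds throughout.

Now $z_1$ is imaginary, $z_2$ is real and $|\alpha|^2=(1-\varsigma|z|^2)^{-1}$. Hence

$$
|\beta|^2=\frac{\dot\sigma^2}{4\omega^2}+O(x^{-3}),\qquad
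\mathrm{Re}(\alpha\beta^*)=\frac1{2\omega}\frac{d}{dt}\frac{\dot\sigma}{2\omega}+O(x^{-3}). \tag{S8}
$$

For $x\le x_0$ these relations hold trivially, because $|\alpha|,|\beta|\le\exp\int|g|\,ds$. Inserting (S8) into (S2) gives (S4).

### C. Non-adiabatic contribution

When $\vartheta=0$ or $\vartheta\propto M/N$, we call $j=0$ the *lowest line* of the node. For fixed $\vartheta\ne0$ there is no lowest line.

On a line with $|k_2|\gtrsim1/M$ one has $\sum_{k_1}|k|^{-2}\le CN/|k_2|$. Away from the lowest lines, $\sum_k\omega^{-2}$ is therefore at most $CNM\ln M$. The total error in (S4) from these modes is $O(M\ln M/N^2)=o(1/N)$.

To treat a lowest line, introduce

$$
n=\frac{Nk_1}{2\pi},\qquad m=\frac{N\kappa k_2}{2\pi},\qquad \kappa=\frac{v_2}{v_1},\qquad w=\sqrt{n^2+m^2},
$$

so that $m'=\lambda m$. To leading order near the node, $\omega=(c_s/R)w$. Up to a sign and a constant, $\sigma=\frac12\arctan(m/n)$ for fermions and $\sigma=\frac12\ln(Kw)$ for bosons. The leading part $f_0$ of $f$ is thus given by $\dot a^2f_0=(c_s/R)\,\Phi(n,m)$, with

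$$
\Phi_F=\frac{\lambda^2n^2m^2}{8w^5},\qquad
\Phi_B=\frac1{4w}\Big(q+\frac{\lambda m^2}{2w^2}\Big)^2. \tag{S9}
$$

At fixed $n$ on a lowest line, the coefficients of (S1), written in conformal time, converge uniformly to those of (9). So do the solutions. By (S4), $N(\mathcal E_k-f\dot a^2)$ is bounded by $C/n^2$. Dominated convergence then yields

$$
E-E_0=\dot a^2\sum_kf+\sum_{\text{lowest lines}}\frac{c_s}{R}\,\mathcal X+o(1/N),\qquad
\mathcal X=\sum_n\big[\nu w_n|\beta_n|^2-\Phi(n,m)\big]. \tag{S10}
$$

For bosons the sum in $\mathcal X$ runs over $n\neq0$, with $w_n=|n|$.

## II. Finite-size expansion

It remains to evaluate $\sum_kf$. Let $\chi$ be a smooth even function, equal to 1 near the origin, with a support small enough to isolate each node. We write

$$
f=\sum_{\rm nodes}\chi(k_1)\chi(k_2)f_0+f_1. \tag{S11}
$$

### A. Regular part

Since $rf$ is smooth in $(r,\varphi)$, so is $f_1$. Its $k$-derivatives of order $l$ are therefore bounded by $Cr^{-l}$. With a smooth partition of unity, split $f_1$ into cores of radius of order $1/M$ around the nodes, and dyadic shells of radii $1/M\lesssim r\lesssim1$. The outermost shell covers the rest of the zone.

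A core contains $O(N/M)$ allowed momenta. It contributes $O(N/M)$ both to $\sum_kf_1$ and to $NM\overline{f_1}$.

For a shell of radius $r$, three integrations by parts bound the Fourier coefficient at $y\in\mathbb Z^2$ by $Cr^{-1}|y|^{-3}$. By Poisson summation and $N\ge M$, the sum and the integral over this shell differ by at most

$$
CNM\,r^{-1}\sum_{(l_1,l_2)\ne0}\big|(l_1N,l_2M)\big|^{-3}\le\frac{CN}{rM^2}.
$$

Adding all the pieces gives

$$
\Big|\sum_kf_1-NM\,\overline{f_1}\Big|\le\frac{CN}{M}. \tag{S12}
$$

Since $\dot a^2=O(N^{-2})$, this contributes $O(1/NM)=o(1/N)$ to the energy.

### B. Singular part: gapped subbands

We treat one node and measure energies in units of $c_s/R$. Setting $q=0$ for fermions, we write $\Phi=q^2/4w+\tilde\Phi$. For $m\neq0$ one has $\int m^2w^{-3}dn=2$ and $\int m^4w^{-5}dn=\frac43$. For both statistics this gives

$$
\int\tilde\Phi\,dn=I_0\equiv\frac{\lambda^2}{12}+\frac{q\lambda}{2}. \tag{S13}
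$$

A line other than the lowest has mass $m_j=(j+\vartheta)\mu$. By Poisson summation, replacing its sum over $n$ by an integral costs at most $C\int|\partial_n^2(\chi\Phi)|\,dn\le C/m_j^2$. These errors add up to $O(\mu^{-2})=o(1)$.

Because $\Phi$ is homogeneous of degree $-1$, the integral does not depend on $N$. It equals

$$
I(k_2)=\int dk_1\,\chi(k_1)\,\Phi(k_1,\kappa k_2). \tag{S14}
$$

The part of $I$ coming from $\tilde\Phi$ is $I_0-\int(1-\chi)\tilde\Phi\,dk_1$. It is smooth in $k_2$ and equals $I_0$ at $k_2=0$. After an integration by parts, the remaining part is

$$
-\frac{q^2}{2}\ln|\kappa k_2|-\frac{q^2}{2}\int_0^\infty dk_1\,\frac{d\chi}{dk_1}\,\ln\Big(k_1+\sqrt{k_1^2+\kappa^2k_2^2}\Big).
$$

The last integral is smooth in $k_2$, because $d\chi/dk_1$ vanishes near the origin. Therefore

$$
\chi(k_2)I(k_2)=S(k_2)-\frac{q^2}{2}\ln\Big|2\sin\frac{k_2}{2}\Big|,\qquad
S(0)=I_0+\frac{q^2}{2}\Big(\ln\frac2\kappa+c_\chi\Big), \tag{S15}
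$$

where $S$ is smooth and periodic, and $c_\chi=-\int_0^\infty(d\chi/dk)\ln k\,dk$.

The sum of $S$ over all $M$ lines equals $M\overline S+O(1/M)$. The logarithm has zero average, so $M\overline S=M\overline{\chi I}$. This is exactly the contribution of $\chi\chi f_0$ to the bulk term $NMb\,\dot a^2$.

For fermions with fixed $\vartheta\neq0$, all lines are included and nothing else remains. Hence $\mathcal U=0$.

Otherwise the term $j=0$ is missing. Using $\prod_{j=1}^{M-1}2\sin(\pi j/M)=M$ for bosons, we obtain

$$
\sum_{j\ne0}\chi I-M\,\overline{\chi I}=-S(0)-\frac{q^2}{2}\ln M+o(1). \tag{S16}
$$

### C. Singular part: lowest subband

For fermions, the lowest line contributes $\sum_n\Phi_F(n,m)+o(1)$. Adding (S16) and $\mathcal X$ gives Eq. (10). When $m=0$, one has $\sigma_n'=0$ and $\beta_n=0$, which gives the first case of Eq. (5).

For bosons, the lowest line contributes

$$
\frac{q^2}{2}\sum_{n\ge1}\frac{\chi(2\pi n/N)}{n}=\frac{q^2}{2}\Big(\ln\frac N{2\pi}+\gamma_E+c_\chi\Big)+o(1). \tag{S17}
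$$

When we add (S16), the cutoff constant $c_\chi$ cancels. The logarithms combine into $\ln(\kappa N/4\pi M)=\ln(\mu/4\pi)$. Adding $\mathcal X$ gives Eq. (11). This completes the proof of Eq. (4).

For the condensate of the main text, the number of atoms per site is fixed and $B\simeq J_1k_1^2+J_2k_2^2$. Here $J_i$ is proportional to the inverse squared lattice spacing in direction $i$. Then $v_i^2=A_{k=0}J_i$, so that $\mu=2\pi R/\ell$ and $K\propto J_1/v_1\propto1/(c_sR)$. For a slow drive, (S8) shows that the sum in (11) is at least cubic in the rate. This gives Eq. (12).

### D. Ground-state energy and pressure

The ground-state energy is $-\sum_k\omega$ for fermions and $\frac12\sum_k\omega$ for bosons. Replacing the sum over $k_1$ by an integral defines $Ne_M$.

On a gapped line, Poisson summation with four integrations by parts bounds the difference by $CN^{-3}k_2^{-2}$. These errors add up to $O(M^2/N^3)=o(1/N)$.

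On a line through a node, $\omega=v_1|k_1|+O(k_1^2)$ is smooth on each side of the node. By the Euler–Maclaurin formula, the sum of $\omega$ minus its integral is $c_s/12R$ for half-integer $n$ and $-c_s/6R$ for integer $n$, up to $o(1/N)$. Both statistics thus give $-c_s/12R$, which is Eq. (6).

For the pressure, the argument of Sec. I C applies unchanged to $\mathcal F_k$, since (S4) bounds it in the same way. The adiabatic force is $2F\ddot a+(\partial_aF)\dot a^2$ with $F=\sum_kf$, so we also need the expansions of $\partial_aF$ and $\partial_aE_0$.

The allowed momenta and $\chi$ do not depend on $a$. The functions $\partial_af_1$, $\partial_af_0$, $\partial_aS$ and $\partial_a\omega$ obey the same bounds as $f_1$, $f_0$, $S$ and $\omega$. Every error estimate of this section therefore survives one derivative with respect to $a$. The force is thus $\dot a^{-1}d/dt$ of the expansion of the energy, up to $o(1/N)$. The factor $\dot a$ divides out of each term, so this also holds where $\dot a=0$.

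## III. Monotonic pressure for an arbitrary drive

In this section $p$ is the pressure (1) and $c_s$ is constant. We allow any $R>0$ with continuous $\dot R$ and with $\ddot R$ of bounded variation, so $p$ may jump.

### A. Sum rule and threshold

Let $u=1/R$. Then $\dot R/c_s=-u'/u$ and $R\ddot R/c_s^2=-(u'/u)'$, which gives

$$
p=-\frac{\mathcal C_wc_s}{48\pi}\big(u^2-u'^2+2uu''\big),\qquad
R\,dp=-\frac{\mathcal C_wc_s}{24\pi}\,d(u+u''). \tag{S18}
$$

The second relation is linear in $u$. Since $u'$ vanishes outside $[0,D]$, two integrations by parts give $\int e^{i\eta}\,d(u+u'')=0$. This is Eq. (13).

The total weight $\int R\,dp$ is proportional to $1/R_0-1/R_1$ and does not vanish. On the other hand, (13) implies $\int\cos(\eta-D/2)\,R\,dp=0$. There are three cases.

- If $D<\pi$, the cosine is positive on $[0,D]$. Hence $dp$ must take both signs.
- If $D=\pi$, a measure $R\,dp$ of one sign must sit at the two endpoints, with equal weights by (13). Thus $u=\frac12(u_0+u_1)+\frac12(u_0-u_1)\cos\eta$ during the drive, where $u_i=1/R_i$. Its pressure is monotonic, with the constant intermediate value $-\mathcal C_wc_s/48\pi R_0R_1$.
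- If $D>\pi$, convolve this $u(\eta)$ with a smooth positive kernel of unit weight and width $D-\pi$. By the linearity of (S18), the result is a smooth drive with a monotonic pressure.

### B. Speed limit in laboratory time

Suppose that $\dot R>0$ during the expansion, so that $E$ is a function of $R$, with $dE/dR=-2\pi p$. The pressure ends higher than it starts. If it is monotonic, then $E(R)$ is concave, which means that

$$
G(R)=\frac{1+\dot R^2/c_s^2}{R} \tag{S19}
$$

is convex. Since $G(R_0)=1/R_0$ and $G(R_1)=1/R_1$, the function $G$ lies below the chord $(R_0+R_1-R)/R_0R_1$. Equivalently,

$$
\dot R^2\le c_s^2\,\frac{(R-R_0)(R_1-R)}{R_0R_1}. \tag{S20}
$$

Integrating $dR/\dot R$ gives the bound (14). The profile in (14) saturates (S20), and is the drive with $D=\pi$ found above. Its smoothed versions approach the bound as $D\to\pi$.

As a check, the tanh ramp of time constant $\tau$ has $\dot R=2(R-R_0)(R_1-R)/[(R_1-R_0)\tau]$. The convexity of $G$ then reads

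$$
\tfrac14c_s^2\tau^2(R_1-R_0)^2+R_0^2R_1^2\ \ge\ R^3\big[2(R_0+R_1)-3R\big]. \tag{S21}
$$

The right-hand side is largest at $R=(R_0+R_1)/2$. The pressure is therefore non-monotonic exactly when $4c_s^2\tau^2<R_0^2+R_1^2+6R_0R_1$, which is the criterion of Ref. [5].
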